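\documentclass[12pt]{amsart}
\usepackage{amssymb,booktabs,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\id}{\mathbf 1}
\DeclareMathOperator{\rot}{rot}

\tikzset{cord/.style={dashed}, stem/.style={dashed,->,>=latex},
  las/.style={circle,draw,fill=white,inner sep=2pt},
  piece/.style={draw,fill=white,inner sep=3pt}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{proposition}{section}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{warning}[proposition]{Warning}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{The Yamada polynomial does not detect planarity}
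\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a bridgeless planar graph with infinitely many knotted
embeddings in $S^3$, each having a diagram with the same Yamada polynomial
as the plane diagram. This answers a question recorded by Fleming and
Mellor. The graph is $4$-valent and is not connected.

The proof uses the fact that the skein space with three boundary points is
one-dimensional to build linked graphs that add rational functions, at the
price of a fixed factor for each addition. We overcome this loss with
Berkovich's spectral radius formula, which reduces the problem to conditions
at the points of the unit circle and a condition on signs. We verify these
by hand; the cube roots of unity need a separate construction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The standard polynomial invariant of graphs in $S^3$ is the Yamada polynomial
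$R$ \cite{Yamada,Mellor}. On a diagram without crossings it is, up to sign,
the flow polynomial of the graph, and on a link it is the Jones polynomial
colored by the $3$-dimensional representation of $\mathfrak{sl}_2$. For a
planar graph the role of the unknot is played by the \emph{planar}
embeddings, those that are isotopic into a $2$-sphere, and one would like to
know whether $R$ recognizes them. Fleming and Mellor \cite[\S3.4]{FM} record
this as an open question: can a non-trivial classical diagram of a planar
graph have the same Yamada polynomial as the plane diagram? They observe that
this does happen for virtual diagrams.

The question is only of interest for graphs without bridges. For example, the
plane handcuff graph has polynomial $0$, and this remains true when a small
knot is tied in one of its loops. A bridgeless plane graph has non-zero
polynomial, and tying in a small knot multiplies it by the normalized
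polynomial of that knot. In this paper we show that the answer is yes even
among bridgeless graphs.

The rest of the introduction states the result, followed by the two theorems
on which it rests, one diagrammatic and one arithmetic.

\subsection{Knotted graphs with trivial polynomial}

By a \emph{figure-eight graph} we mean two loops sharing a vertex, and by a
\emph{clover} a circle with a loop attached at each of three points.

\begin{theorem}\label{thm:main}
There is a graph $\Gamma$, a disjoint union of circles, figure-eight graphs
and clovers, with diagrams $D_1,D_2,\dots$ such that
\begin{itemize}
\item each $R(D_i)$ is equal to the Yamada polynomial of a plane diagram of
  $\Gamma$, which is non-zero;
\item no $D_i$ represents a planar embedding; and
\item the exteriors of the embeddings represented by the $D_i$ are pairwise
  non-homeomorphic.
\end{itemize}
\end{theorem}

The embeddings are told apart from each other, and from the planar ones, by
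their exteriors. So it makes no difference whether vertices are treated as
rigid or as pliable.

\begin{warning}
Our construction needs both the $4$-valent vertices and the many components
of $\Gamma$. We do not decide the question for connected bridgeless graphs,
or for bridgeless graphs of valence at most $3$ (such as knots). We also give
no bound on the size of $\Gamma$.
\end{warning}

\subsection{Cords and beads}

By deletion and contraction, a $4$-valent vertex is the sum of two diagrams,
one in which the vertex is stretched into an edge and one in which that edge
is left out. We call such an optional edge a \emph{cord}, and a choice of
which cords are present a \emph{state}. A \emph{bead} is a tangle of cords
and circles that can be spliced into a cord, and that behaves like an unlink
when this cord is absent. When the cord is present the bead contributes an
additional scalar, its \emph{value}. (See Definition~\ref{def:bead}.)

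\begin{theorem}\label{thm:bead}
There is a bead of value $0$ whose two ends lie on different cords, and
which has a non-zero state with both ends present.
\end{theorem}

A cord carrying this bead can be tied in any knot without changing the
polynomial, and the non-zero state will show that the knot cannot be undone.

\subsection{Sums of reciprocals}

To find the bead we build a network that takes rational functions $s_1,s_2$
to $(s_1+s_2+\mu)/\Lambda$, for fixed $\mu$ and $\Lambda$. The available
inputs are, up to a constant, the reciprocals of values of beads. A binary
tree of depth $n$ has $2^n$ inputs, and to make it output zero the inputs
must add up to a quantity comparable to $\Lambda^n$. The following theorem
says that there is room to do this, however large $\Lambda$ is. We write
$\tau=-t$.

\begin{theorem}\label{thm:length}
Let $\cY\subset\ZZ[t^{\pm1}]\smallsetminus\{0\}$ be closed under
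multiplication and contain $\tau^{\pm1}$, and let
$\cR=\cY^{-1}\ZZ[t^{\pm1}]$. Suppose that
\begin{enumerate}
\item[(a)] for each $z\in\CC$ with $|z|=1$ there is $y\in\cY$ with
  $|y(z)|<1$; and
\item[(b)] some non-empty sum of reciprocals of elements of $\cY$ is zero.
\end{enumerate}
Then every $x\in\cR$ is a sum of reciprocals of elements of $\cY$
(repetitions allowed). If $\ell(x)$ is the least number of terms needed, then
$\ell(x^n)=O((1+\varepsilon)^n)$ for every $x\in\cR$ and every
$\varepsilon>0$.
\end{theorem}

The three theorems are proved in \S\ref{sec:main}.

\subsection{Laurent polynomial conventions}

We write $t$ for Yamada's variable $A$. These polynomials are used
throughout:
\begin{align*}
d&=t+1+t^{-1}, & b&=d-1=-(\tau+\tau^{-1}), & c&=d-2=-(\tau+1+\tau^{-1}),\\
\kappa&=t^3+1+t^{-3}, & \lambda&=t^{-3}(1-t^2)(1+t^3), &
C&=d^3-6d^2+14d-11.
\end{align*}
We also set $\omega=e^{2\pi i/3}$ and $\delta=\omega-\bar\omega$, so that
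$\delta^2=-3$. An element of $\ZZ[t^{\pm1}]$ is divisible by $d^k$ exactly
when it vanishes to order at least $k$ at $\omega$.

\subsection{Special values}

In \S\ref{sec:special} we check that the values of beads satisfy the
hypotheses of Theorem~\ref{thm:length}. Most points of the unit circle are
handled by a single family of twisted clasps. The delicate points are the
zeros $\omega,\bar\omega$ of $d$, because each circle in a bead puts a factor
of $d$ into the denominator of its value. There we use a tangle that is
trivial to first order, computed in Appendix~\ref{app:expansions}.

\subsection{Other work}

For the Jones polynomial, non-trivial links with the polynomial of an unlink
were found by Thistlethwaite \cite{Thistlethwaite}, and infinite families by
Eliahou, Kauffman and Thistlethwaite \cite{EKT}. These are the closest
analogues of Theorem~\ref{thm:main}. The latter construction depends on the
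Kauffman bracket skein space with four boundary points being two-dimensional,
whereas here that space is three-dimensional. Ren \cite{Ren} recently found a
different cancellation in the Kauffman bracket, coming from the Burau
representation, which disproves the wrapping number conjecture. We do not use
any of these examples.

Several of our tools have precedents. Cords behave like the bands of a ribbon
link, and the effect of twisting and cutting such bands on the Jones
polynomial was exploited by Kanenobu \cite{Kanenobu} and Eisermann
\cite{Eisermann}. Arranging links so that prescribed deletions make them fall
apart goes back to Brunn; see Debrunner \cite{Debrunner}. Simulating edge
weights by two-terminal graphs is standard for the Tutte polynomial
\cite{Sokal,GJ}, and Li, Lei, Li and Vesnin \cite{LLLV1,LLLV2} used edge
replacements to study the zeros of Yamada polynomials. Computing the growth
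of a rank function from a spectrum is the method of Strassen \cite{Strassen};
the form we need is a theorem of Berkovich \cite{Berkovich}.

\section{Background}

\subsection{The Yamada polynomial}\label{sec:yamada}

For a diagram $D$ of a graph with $v$ vertices and $k$ edges, put
$Y(D)=(-1)^{v-k}R(D)$. A circle without vertices counts as a loop. The sign
depends only on the abstract graph, so it is enough to prove
Theorem~\ref{thm:main} for $Y$.

Consider diagrams in a square with two ends at the bottom and two at the top.
Let $\id$ be two vertical strands, $e$ a cap below a cup, $P$ a $4$-valent
vertex, and $I$ the tree in which the bottom strands merge into one edge that
then splits into the top strands. We use the following properties of $Y$,
which are Yamada's \cite{Yamada} after the change of sign. (See also
\cite[\S8]{MM} for the description in terms of flows.)
\begin{enumerate}
\item[(Y1)] One of the two crossings, denoted $\sigma$, satisfies
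  $\sigma=t\id+t^{-1}e-P$. Taking the mirror image replaces $t$ by $t^{-1}$.
\item[(Y2)] If $D$ has no crossings, then $Y(D)$ is the flow polynomial of
  the graph evaluated at $d+1$.
\item[(Y3)] If the edge $x$ is not a loop and has no crossings, then
  $Y(D/x)=Y(D)+Y(D-x)$. In particular $P=I+e$.
\item[(Y4)] $Y$ is unchanged by the second and third Reidemeister moves and
  by moving a vertex over or under a strand. A curl multiplies $Y$ by
  $t^{\pm2}$.
\item[(Y5)] For graphs of valence at most $3$, $Y$ is an invariant of
  ambient isotopy up to factors $\pm t^k$.
\end{enumerate}
It follows from (Y1) and (Y2) that bivalent vertices can be erased and that
a split circle or a small loop contributes a factor $d$. It also follows that
$Y(D)=0$ if some circle in the plane meets $D$ transversely in exactly one
point.

\subsection{Small box spaces}\label{sec:boxes}

We identify two linear combinations of diagrams in a disk if they give the
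same value of $Y$ however they are completed outside the disk. The resulting
box spaces are those of the ribbon category $SO(3)_q$, with $t=q^{-2}$; see
\cite{MPS} or \cite[\S2.5.1]{MST} for its relations. The facts we need follow
by removing crossings with (Y1) and internal edges with (Y3).

A diagram with one end is zero. A diagram with two ends is a multiple of the
strand, and a diagram with three ends is a multiple of the trivalent vertex.
The bigon is $b$ times the strand, and the triangle is $c$ times the vertex.
The plane cube graph with one vertex cut out is $C$ times the vertex, since
the flow polynomials of the cube and of the theta graph are $dbC$ and $db$.
(We only use that $C$ is a non-zero Laurent polynomial.)

A diagram with four ends can be written uniquely as
$\alpha\id+\beta e+\gamma P$ with $\alpha,\beta,\gamma\in\ZZ[t^{\pm1}]$, and
we call these its \emph{coordinates}. Rotation by a quarter turn, denoted
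$\rot$, exchanges $\alpha$ and $\beta$. Vertical stacking is given by
\begin{equation}\label{eq:mult}
e^2=eP=Pe=de,\qquad P^2=bP+e,
\end{equation}
so the following functions are multiplicative:
\[
\chi_0=\alpha+d(\beta+\gamma),\qquad \chi_1=\alpha+b\gamma,\qquad
\chi_2=\alpha.
\]
Their values on $\sigma$ are $t^{-2}$, $-t^{-1}$ and $t$. Thus the
coordinates of $\sigma^k$ satisfy
\begin{equation}\label{eq:powers}
\alpha=t^k,\qquad \gamma=\frac{(-t)^{-k}-t^k}{b},\qquad
\beta+\gamma=\frac{t^{-2k}-t^k}{d}.
\end{equation}
In particular
\begin{equation}\label{eq:cube}
\sigma^3\text{ has }(\alpha,\beta,\gamma)=(1,\,3\delta-2,\,2)
\text{ at }t=\omega.
\end{equation}

\begin{lemma}\label{lem:closure}
Joining the two left ends of $\alpha\id+\beta e+\gamma P$ by an arc gives
$d\alpha+\beta+d\gamma$ times the strand. If we also attach a leg to the
outside of this arc, we get $\beta+b\gamma$ times the vertex.
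\end{lemma}
\begin{proof}
Without the leg, $\id$, $e$ and $P$ give a strand next to a circle, a strand,
and a strand with a loop. With the leg they give a diagram containing a
circle on a stalk, a vertex, and a vertex with a bigon on one edge.
\end{proof}

\subsection{Networks}

\begin{definition}
A \emph{network} is a diagram, in a disk, of a graph made of disjoint circles
called \emph{rings} and disjoint arcs called \emph{cords}. Each end of a cord
lies either on the boundary of the disk or at a trivalent vertex on a ring.
A \emph{state} is a diagram obtained by erasing some of the cords; the cords
that remain, and their ends, are \emph{present}. Given a set of boundary
ends, the corresponding \emph{state sum} is the sum of all states in which
exactly these boundary ends are present.

A network is \emph{admissible} if every ring carries $0$, $1$ or $3$ ends of
cords, and every cord that starts on a ring with three ends finishes on a
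ring with one end.
\end{definition}

When networks are glued along boundary ends, cords are concatenated. (We
never glue so as to make a closed cord.) The state sums of the result are
found by summing over which gluing points are present, and substituting the
state sums of the pieces.

If $N$ is a network with no boundary ends, define a diagram $\widehat N$ as
follows. For each cord in turn, slide one of its end vertices along it,
dragging the two other edges at that vertex, until the cord has no crossings.
Then contract the cord to a $4$-valent vertex.

\begin{lemma}\label{lem:contract}
$Y(\widehat N)$ is the sum of $Y$ over all states of $N$, and the spatial
graphs $N$ and $\widehat N$ have homeomorphic exteriors. If $N$ is admissible
with $r$ rings, then the underlying graph of $\widehat N$ is a disjoint union
of circles, figure-eight graphs and clovers, whose plane diagrams have
$Y=d^r$.
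\end{lemma}
\begin{proof}
Sliding a vertex along a cord changes each state only by the moves in (Y4)
that preserve $Y$, whether or not that cord is present. After the slide, (Y3)
combines the states in pairs. Induction on the number of cords gives the
first claim. Sliding and contracting do not change a regular neighborhood, up
to isotopy, which gives the second.

In an admissible network with no boundary ends, a component is a bare ring,
two rings joined by a cord, or a ring joined by cords to three others. After
contraction the blocks of the graph are the $r$ rings. The flow polynomial is
multiplicative over blocks, and each cycle contributes $d$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Lassos and beads}

The basic pieces are shown in Figure~\ref{fig:pieces}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}
\draw[thick] (0.55,0) arc (0:180:0.55 and 0.22);
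\draw[white,line width=4pt] (0,0.05)--(0,0.9);
\draw[cord] (0,-0.9)--(0,0.9);
\draw[white,line width=4pt] (0.389,-0.156) arc (-45:-135:0.55 and 0.22);
\draw[thick] (0.55,0) arc (0:-180:0.55 and 0.22);
\draw[cord] (-1.3,0)--(-0.55,0);
\fill (-0.55,0) circle (1.4pt);
\node at (0,-1.4) {lasso};
\end{scope}
\begin{scope}[xshift=3.4cm]
\node[las] (a) at (-0.7,0) {};
\node[las] (b) at (0.7,0) {};
\draw[cord] (-1.5,0)--(a);
\draw[cord] (1.5,0)--(b);
\draw[stem] (a) to[bend left=60] (b);
\draw[stem] (b) to[bend left=60] (a);
\node at (0,-1.4) {clasp};
\end{scope}
\begin{scope}[xshift=7.2cm]
\node[las] (u) at (90:0.65) {};
\node[las] (v) at (210:0.65) {};
\node[las] (w) at (330:0.65) {};
\draw[cord] (90:1.25)--(u);
\draw[cord] (210:1.25)--(v);
\draw[cord] (330:1.25)--(w);
\draw[stem] (u)--(v);
\draw[stem] (v)--(w);
\draw[stem] (w)--(u);
\node at (0,-1.4) {junction};
\end{scope}
\begin{scope}[xshift=10.6cm]
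\draw[thick] (0,0) circle (0.4);
\foreach \x in {90,210,330}{
  \draw[cord] (\x:0.4)--(\x:1.2); \fill (\x:0.4) circle (1.4pt);}
\node at (0,-1.4) {hub};
\end{scope}
\end{tikzpicture}
\caption{Rings are solid and cords are dashed. In the two middle pictures
each small circle stands for a lasso, and the arrow pointing at it is its
stem.}
\label{fig:pieces}
\end{figure}

\begin{definition}
A \emph{lasso} is a network with three boundary ends, one ring and two cords,
where the ring does not cross itself. One cord, the \emph{line}, joins two
boundary points. The other, the \emph{stem}, runs without crossings from the
boundary to the ring. The \emph{constant} of the lasso is the coefficient of
the vertex in the state with both cords present.
\end{definition}

When the line is absent, a lasso is $d$ if the stem is absent and $0$ if the
stem is present. So \emph{in a non-zero state, the presence of a stem forces
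the presence of its line.}

For $m\ne0$, let $L_m$ be the lasso obtained from $\sigma^{2m}$ by closing
the left strand into a ring and attaching the stem to the closing arc. By
Lemma~\ref{lem:closure} and \eqref{eq:powers} its constant is
\begin{equation}\label{eq:lambda}
\lambda_m=\frac{t^{-4m}-t^{2m}}{d}+c\,\frac{t^{-2m}-t^{2m}}{b}.
\end{equation}
In particular $\lambda_1=\lambda$ and $\lambda_{-1}=\tau\lambda$. The same
lemma shows that $L_{\pm1}$ with only its line present is $\kappa$ times the
strand. Lassos are copies of $L_1$ unless we say otherwise.

A \emph{junction} consists of three lassos at the corners of a triangle. Each
of its three cords enters from outside, passes through one lasso as its line,
and follows a side of the triangle to end as the stem of the next lasso. In a
non-zero state the cords are therefore all absent or all present. These two
states are $d^3$, and $\lambda^3c$ times the vertex.

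A \emph{hub} is a ring with three cords running from it to the boundary, with
no crossings. With $0$, $1$, $2$ or $3$ cords present it is respectively $d$,
$0$, $b$ times the strand, or $c$ times the vertex.

\begin{definition}\label{def:bead}
A \emph{bead} is an admissible network with two boundary ends whose state sum
with both ends absent is $d^r$, where $r$ is the number of rings. Its
\emph{value} is the element $y\in\QQ(t)$ such that the state sum with both
ends present is $d^ry$ times the strand.
\end{definition}

Joining beads end to end multiplies their values.

\begin{lemma}\label{lem:beads}
The following are values of beads:
\[
t^{\pm2},\qquad \frac{\kappa}{d},\qquad \frac{b\lambda'\lambda''}{d^2},
\qquad \frac{\lambda^9c^5b}{d^{10}}.
\]
Here $\lambda'$ and $\lambda''$ are the constants of any two lassos.
\end{lemma}
\begin{proof}
The first bead is a cord with a curl, and the second is $L_1$ with its stem
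removed.

The third is a \emph{clasp}, which is built like a junction but from two
lassos at the corners of a bigon. Its state sums are $d^2$, and
$b\lambda'\lambda''$ times the strand.

For the fourth, connect three junctions in a row and join their three
remaining ends, without crossings, to a hub above them. There are ten rings,
and in a non-zero state the cords are all absent or all present. In the first
case we get $d^{10}$. In the second the junctions and the hub give
$(\lambda^3c)^3c$ times a plane graph with four vertices. Removing a triangle
and then a bigon reduces this graph to $cb$ times the strand.
\end{proof}

From now on $\cY$ is the set of non-zero elements of $\ZZ[t^{\pm1}]$ of the
form $\tau^ky$, with $k\in\ZZ$ and $y$ the value of a bead, and
$\cR=\cY^{-1}\ZZ[t^{\pm1}]$. The next proposition is proved in
\S\ref{sec:special}, using only the material above.

\begin{proposition}\label{prop:values}
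The set $\cY$ satisfies the hypotheses of Theorem~\ref{thm:length}, and $b$,
$d$ and $\kappa$ are invertible in $\cR$.
\end{proposition}

\subsection{Addition}

\begin{definition}
A \emph{tap} is an admissible network with three boundary ends, called the
left end, the right end and the \emph{branch}, such that the cord starting at
the branch finishes on a ring, and whose state sums are as follows:
\begin{itemize}
\item $d^r$ when no end is present, where $r$ is the number of rings;
\item $g$ times the strand when just the left and right ends are present;
\item $f$ times the vertex, with $f\neq0$, when all three are present;
\item $0$ otherwise.
\end{itemize}
The \emph{ratio} of the tap is $g/f$.
\end{definition}

\begin{lemma}\label{lem:leaves}
There is a tap of ratio $0$, and for each $y\in\cY$ there is a tap of ratio
$\kappa/(\lambda y)$.
\end{lemma}
\begin{proof}
A junction has ratio $0$. The lasso $L_{\pm1}$, with its stem as the branch
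and a bead of value $y'\ne0$ attached to the stem, has ratio
$\kappa/(\lambda_{\pm1}y')$. Curls multiply $y'$ by any even power of $\tau$,
and $\lambda_{-1}=\tau\lambda$ accounts for the odd powers.
\end{proof}

Given taps $M_1$ and $M_2$, their \emph{sum} is the network in
Figure~\ref{fig:adder}. Connect $M_1$, a junction $J$ and $M_2$ in a row.
Join the third end $x_0$ of $J$, and the branches $x_1,x_2$ of $M_1,M_2$, to a
hub $H$. A new cord $x_3$ arches over the hub and ends in two lassos, whose
lines are $x_1$ and $x_2$. The new branch $x_4$ ends in a lasso whose line
is~$x_3$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[piece] (M1) at (-2.2,0) {$M_1$};
\node[piece] (J) at (0,0) {$J$};
\node[piece] (M2) at (2.2,0) {$M_2$};
\node[piece] (H) at (0,1.4) {$H$};
\node[las] (p1) at (-2.2,1.4) {};
\node[las] (p2) at (2.2,1.4) {};
\node[las] (p) at (0,2.7) {};
\draw[cord] (-3.6,0)--(M1);
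\draw[cord] (M1)--(J);
\draw[cord] (J)--(M2);
\draw[cord] (M2)--(3.6,0);
\draw[cord] (J)--node[right]{$x_0$}(H);
\draw[cord] (M1)--node[left]{$x_1$}(p1);
\draw[cord] (p1)--(H);
\draw[cord] (M2)--node[right]{$x_2$}(p2);
\draw[cord] (p2)--(H);
\draw[stem] (p) to[out=180,in=90] node[above left]{$x_3$} (p1);
\draw[stem] (p) to[out=0,in=90] node[above right]{$x_3$} (p2);
\draw[stem] (0,3.7)--node[right]{$x_4$}(p);
\end{tikzpicture}
\caption{The sum of two taps.}
\label{fig:adder}
\end{figure}

\begin{proposition}\label{prop:sum}
The sum of taps with ratios $s_1$ and $s_2$ is a tap with ratio
$(s_1+s_2+\mu)/\Lambda$, where
\[
\Lambda=\frac{\lambda^3cC}{\kappa b^2d^2},\qquad
\mu=\frac{c^2(\kappa d+\lambda^2c)}{bd^2}.
\]
Its left and right ends lie on different cords, and it has a non-zero state
in which these ends are present and the branch is absent.
\end{proposition}
\begin{proof}
Each of the three cords at $H$ finishes on a ring with one end, so the sum is
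admissible. Every cord entering $J$ finishes there, so no cord joins the left
end to the right end.

The state sums of $M_1$, $J$ and $M_2$ vanish unless $x_0$ and the four
horizontal segments along the bottom of Figure~\ref{fig:adder} are all absent
or all present. Suppose they are absent. Then the state sums of $M_1$ and
$M_2$ force $x_1$ and $x_2$ to be absent, and then the lassos force $x_3$ and
$x_4$ to be absent. The total is a factor of $d$ for each ring, as required.

Suppose they are present. The hub vanishes unless $x_1$ or $x_2$ is present.
The presence of $x_3$ forces that of both $x_1$ and $x_2$, and the presence
of $x_4$ forces that of $x_3$. This leaves five cases. In each of them we
replace every piece by its multiple of the empty diagram, the strand or the
vertex, and reduce the plane graph that remains. Writing $f_i,g_i$ for the
coefficients of $M_i$, and leaving out the common factor $\lambda^3c$
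from~$J$, the factors are:
\[
\begin{array}{lcccc}
\toprule
\text{present} & \text{taps} & \text{lassos} & \text{hub} &
  \text{plane graph}\\ \midrule
x_1 & f_1g_2 & \kappa d^2 & b & b\\
x_2 & g_1f_2 & \kappa d^2 & b & b\\
x_1,x_2 & f_1f_2 & \kappa^2d & c & cb\\
x_1,x_2,x_3 & f_1f_2 & \lambda^2\kappa & c & c^2b\\
x_1,x_2,x_3,x_4 & f_1f_2 & \lambda^3 & c & C\\
\bottomrule
\end{array}
\]
In the first four rows the plane graph becomes a bigon after removing $0$,
$0$, $1$ and $2$ triangles. In the last row it is the cube with one vertex
cut out.

The last row gives $f$, which is non-zero, and the other four add up to $g$.
Dividing gives the stated ratio. The third row is a non-zero sum of states
with the branch absent, so one of these states is non-zero.
\end{proof}

\subsection{Short sums}

We use the following form of the spectral radius formula
\cite[Theorem~1.3.1]{Berkovich}. Let $\mathcal B$ be a commutative ring,
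complete with respect to a submultiplicative norm with $\|1\|=1$. Then for
every $x\in\mathcal B$,
\begin{equation}\label{eq:berkovich}
\lim_{n\to\infty}\|x^n\|^{1/n}=\max|x|,
\end{equation}
where the maximum is over the multiplicative seminorms $|\cdot|$ on
$\mathcal B$ that are bounded by $\|\cdot\|$. Neither the norm nor the
seminorms are assumed to be non-Archimedean.

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Let $S\subset\cR$ be the set of finite sums of reciprocals of elements
of~$\cY$. It contains $\tau^{\pm1}$ and is closed under addition and
multiplication. By~(b) there is $y_1\in\cY$ with $-1/y_1\in S$. Then
$\pm\tau^k/y_1\in S$ for all $k$, so $p/y_1\in S$ for every
$p\in\ZZ[t^{\pm1}]$. Taking $p=-y_1$ shows that $-1\in S$, and hence $S=\cR$.

Let $\|x\|$ be the least number of terms in an expression
$x=\sum\pm1/y_i$ with $y_i\in\cY$. This is a submultiplicative norm on $\cR$
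with $\|1\|=1$. It takes integer values, so $\cR$ is complete. Since
$\ell(x)\le\ell(-1)\|x\|$, it is enough by \eqref{eq:berkovich} to show that
every multiplicative seminorm bounded by $\|\cdot\|$ is at most $1$ on all
of~$\cR$.

Such a seminorm satisfies $|1/y|\le1$ for all $y\in\cY$. Its kernel is a
prime ideal, and it induces an absolute value on the field of fractions of
the quotient. If this absolute value is non-Archimedean, then $|x|\le1$ for
all $x\in S=\cR$ by the ultrametric inequality.

If it is Archimedean, then by Ostrowski's theorem there are a ring
homomorphism $\varphi\colon\cR\to\CC$ and $\eta>0$ such that the seminorm of
$x$ is $|\varphi(x)|^{\eta}$. Put $z=\varphi(t)$. Then $|y(z)|\ge1$ for all
$y\in\cY$. Taking $y=\tau^{\pm1}$ shows that $|z|=1$, which contradicts~(a).
\end{proof}

\begin{proposition}\label{prop:ratios}
Every $s\in\cR$ is the ratio of a sum of two taps.
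\end{proposition}
\begin{proof}
Combine $2^n$ taps with ratios $s_1,\dots,s_{2^n}$ by summing them along a
complete binary tree of depth $n\geq1$. By Proposition~\ref{prop:sum} and
induction, the result has ratio
\[
\Lambda^{-n}\Bigl(\,\sum_{i=1}^{2^n}s_i
  +\mu\sum_{k=0}^{n-1}2^k\Lambda^{n-1-k}\Bigr).
\]
This equals $s$ exactly when $\sum_i\lambda s_i/\kappa$ equals
\[
w_n=\frac{\lambda}{\kappa}\Bigl(s\Lambda^n
  -\mu\sum_{k=0}^{n-1}2^k\Lambda^{n-1-k}\Bigr).
\]
By Proposition~\ref{prop:values} the elements $\lambda/\kappa$, $\mu$ and
$\Lambda$ lie in $\cR$, and Theorem~\ref{thm:length} applies. So $\ell(2^k)$
and $\ell(\Lambda^k)$ are $O((3/2)^k)$. Since $\ell$ is subadditive and
submultiplicative, $\ell(w_n)=O(n(3/2)^n)$.

Choose $n$ with $\ell(w_n)\le2^n$. By Lemma~\ref{lem:leaves} each
$\lambda s_i/\kappa$ can be taken to be $0$ or the reciprocal of any element
of $\cY$, so these terms can be made to add up to $w_n$.
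\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bead}]
Apply Proposition~\ref{prop:ratios} with $s=0$, and remove the branch cord
$x_4$ from the resulting tap. What is left is a bead of value $0$. The other
two properties come from Proposition~\ref{prop:sum}.
\end{proof}

\subsection{Tying the knot}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be the bead of Theorem~\ref{thm:bead}, and let $r$ be its number of
rings. For a knot diagram $K$, draw $K$ as a cord and splice in $B$. The two
ends of $B$ lie on different cords, so no closed cord is formed and we get an
admissible network $N_K$. The underlying graph $\Gamma$ of $\widehat N_K$ does
not depend on $K$. Since $B$ has value $0$, Lemma~\ref{lem:contract} gives
\[
Y(\widehat N_K)=d^r+0\cdot Y(K)=d^r.
\]
By the same lemma $\Gamma$ has the stated form, and $d^r$ is also the
polynomial of its plane diagrams.

The spatial graph $N_K$ lies in the interior of a solid torus $V_K$, a
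neighborhood of $K$ large enough to contain the ball around $B$. For any
$K$ and $K'$ there is an orientation-preserving homeomorphism $V_K\to V_{K'}$
carrying each edge of $N_K$ to the corresponding edge of $N_{K'}$.

We claim that $\partial V_K$ is incompressible in $V_K\smallsetminus N_K$. If
not, some meridian disk misses $N_K$, so $N_K$ lies in a ball in $V_K$. Any
two orientation-preserving embeddings of a ball in $S^3$ are isotopic. Hence
all the $N_{K'}$ are ambient isotopic by isotopies matching corresponding
edges, and so are their corresponding states.

Fix a state of $B$ with both ends present that equals $w\neq0$ times the
strand. The resulting state of $N_{K'}$ has valence at most $3$ and polynomial
$w\,Y(K')$. By (Y5), $Y(K')$ would be independent of $K'$ up to $\pm t^k$.
But $Y/d$ is $1$ for the unknot, while for the trefoil it takes the value
$3\delta-2$ at $t=\omega$, by Lemma~\ref{lem:closure} and \eqref{eq:cube}.
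This has absolute value $\sqrt{31}$, so the claim is proved.

Now let $K$ be a non-trivial knot, and let $E_K$ be the exterior of $N_K$,
which is homeomorphic to that of $\widehat N_K$. The torus $\partial V_K$ is
incompressible on both sides, so $\pi_1(E_K)$ contains $\ZZ^2$. The exterior
of a planar embedding has free fundamental group, so $\widehat N_K$ is not
planar.

Finally, let $K$ be the connected sum of $j$ figure-eight knots. The double of
$E_K$ retracts onto $E_K$, so $\partial V_K$ is incompressible in the double.
Simplicial volume is additive under cutting along incompressible tori and
under connected sum of knots, and is positive for hyperbolic knots
\cite{Gromov,Soma}. So the simplicial volume of the double tends to infinity
with $j$. Passing to a subsequence along which it strictly increases, we
obtain the diagrams $D_i$.
\end{proof}

\begin{remark}
The same state sum applies when the two ends of $B$ are attached to edges of
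an arbitrary diagram $D$. After contracting the cords, the polynomial is
$d^r\,Y(D)$, no matter how the arc carrying $B$ is knotted or linked
with~$D$.
\end{remark}

\section{Special values}\label{sec:special}

It remains to prove Proposition~\ref{prop:values}. We first construct a bead
whose value vanishes at $\omega$. This lets us clear the denominators in
Lemma~\ref{lem:beads}, after which the rest of the unit circle and the sign
condition are short calculations.

\subsection{The case \texorpdfstring{$t$}{t} is a primitive cube root of
unity}

By a \emph{string link} we mean a diagram with four ends that consists of just
two arcs, each joining a bottom end to the top end above it. If $W$ is a
string link and $Z$ consists of two arcs running from the bottom to the top
(in either order), then
\[
W^Z=\rot\bigl(\rot(W)\,Z\bigr)
\]
is again a string link. Let $\alpha,\beta,\gamma$ and
$\alpha',\beta',\gamma'$ be the coordinates of $W$ and $W^Z$. Applying
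$\chi_2$ and $\chi_1$ to $\rot(W)Z$ gives
\begin{equation}\label{eq:conj}
\beta'=\beta\,\chi_2(Z),\qquad \beta'+b\gamma'=(\beta+b\gamma)\,\chi_1(Z).
\end{equation}

\begin{definition}
A string link is \emph{nearly trivial} if $\alpha(\omega)\neq0$ and $d$
divides $\beta$ and $\gamma$. In that case $u$ and $v$ denote the values at
$\omega$ of $\beta/(d\alpha)$ and $(\beta+b\gamma)/(d\alpha)$. They lie in
$\QQ(\omega)$.
\end{definition}

By \eqref{eq:mult}, a product of nearly trivial string links is nearly
trivial, and $u$ and $v$ are additive under products.

\begin{lemma}\label{lem:seed}
There is a nearly trivial string link $W$ with $u(W)\ne0$ and $v(W)\neq0$.
\end{lemma}
\begin{proof}
Let $U=\rot(\rot(\sigma^6)\sigma^6)$, and let $W$ be the product of $U$ with
its mirror image. In Appendix~\ref{app:expansions} we find that $W$ is nearly
trivial, with $u=-11448/107^2$ and $v=3960/107^2$.
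\end{proof}

\begin{lemma}\label{lem:rho}
Suppose that $W$ is nearly trivial and that $\chi_2(Z)$ does not vanish at
$\omega$. Let $\rho(Z)$ be the value of $\chi_1(Z)/\chi_2(Z)$ at $\omega$.
Then $W^Z$ is nearly trivial, with $u(W^Z)=u(W)$ and $v(W^Z)=\rho(Z)\,v(W)$.
\end{lemma}
\begin{proof}
Modulo $d$ we have $\rot(W)\equiv\alpha e$ and
$eZ=\chi_0(Z)e\equiv\chi_2(Z)e$. So $W^Z\equiv\alpha\chi_2(Z)\id$, and $W^Z$
is nearly trivial. The formulas now follow from \eqref{eq:conj}.
\end{proof}

\begin{lemma}\label{lem:T}
There is a string link $T$ for which $\kappa\beta+c\gamma$ is a non-zero
multiple of $d^2$.
\end{lemma}
\begin{proof}
For any string link,
\begin{equation}\label{eq:functional}
b\,(\kappa\beta+c\gamma)=(\kappa b-c)\,\beta+c\,(\beta+b\gamma).
\end{equation}
At $\omega$ we have $b=-1$, $c=-2$ and $\kappa=3$. So for a nearly trivial
string link, $\kappa\beta+c\gamma$ is divisible by $d^2$ exactly when
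$u+2v=0$.

The number $\rho(\sigma)=-\omega$ is a primitive sixth root of unity. For
$Z_0=\rot(\sigma^3)$, equation \eqref{eq:cube} gives
$\rho(Z_0)=(3\delta-4)/(3\delta-2)$, so $|\rho(Z_0)|^2=43/31>1$. Take $W$
from Lemma~\ref{lem:seed}, fix $j$, and consider the six string links $W^Z$
with $Z=Z_0^j\sigma^k$ and $0\le k\le5$. By Lemma~\ref{lem:rho} their values
of $u+2v$ are
\[
u(W)+2\rho(Z_0)^j(-\omega)^k\,v(W).
\]
These are the vertices of a regular hexagon centered at $u(W)$, and for large
$j$ the hexagon contains $0$. The vertices have rational coordinates in the
real basis $1,\omega$ of $\CC$. So some non-trivial combination of them with
non-negative integer coefficients vanishes. Let $T_0$ be the corresponding
product of the six string links. It is nearly trivial with $u+2v=0$. Moreover
$u(T_0)$ is a positive multiple of $u(W)$, so $T_0$ has $\beta\neq0$.

Let $T_1=T_0^{\sigma^6}$. Since $\rho(\sigma^6)=1$, it is also nearly trivial
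with $u+2v=0$. By \eqref{eq:conj}, passing from $T_0$ to $T_1$ multiplies the
two terms on the right of \eqref{eq:functional} by $t^6$ and $t^{-6}$
respectively. The first term is non-zero for $T_0$. So
\eqref{eq:functional} cannot vanish for both $T_0$ and $T_1$, and one of them
is the required $T$.
\end{proof}

\begin{proposition}\label{prop:y0}
There is a bead whose value $y_0$ is a non-zero Laurent polynomial divisible
by~$d^2$.
\end{proposition}
\begin{proof}
Take $T$ from Lemma~\ref{lem:T}, and form a lasso as follows. Join the two
right ends of $\rot(T)$ by an arc. Since $\rot(T)$ connects its top ends to
each other and its bottom ends to each other, the result is a single arc,
which is the line. Just below $\rot(T)$, put a ring around its two bottom
strands (but not around the rest of the closing arc), and attach the stem on
the left.

To find the constant, expand $\rot(T)=\beta\id+(\alpha+\gamma)e+\gamma I$.
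\begin{itemize}
\item For $\id$, the right strand closes up into a meridian of the ring. This
  contributes $\kappa$ and leaves $L_1$, so we get $\kappa\lambda$.
\item For $e$, the cap can be pulled out of the ring. This leaves a circle on
  a stalk, so we get~$0$.
\item For $I$, the ring slides onto the middle edge, where it is $\lambda$
  times a vertex. This vertex and the two vertices of $I$ form a triangle, so
  we get $c\lambda$.
\end{itemize}
The constant is therefore $\lambda(\kappa\beta+c\gamma)$. By
Lemma~\ref{lem:beads}, a clasp made from two of these lassos has value
$y_0=b\lambda^2(\kappa\beta+c\gamma)^2/d^2$.
\end{proof}

\subsection{The rest of the unit circle}

\begin{lemma}\label{lem:circle}
The set $\cY$ contains a multiple of $bd\kappa$, and it satisfies
hypothesis~\textup{(a)} of Theorem~\ref{thm:length}.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:beads} and Proposition~\ref{prop:y0}, the product
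$y_0^2\cdot(\kappa/d)\cdot(b\lambda^2/d^2)$ lies in $\cY$, and it is divisible
by $bd\kappa$. This also settles (a) at the zeros of $bd$.

For $m\geq1$ the polynomial $\lambda_m$ is non-zero, since its lowest term is
$t^{1-4m}$. So $y_0b\lambda\lambda_m/d^2\in\cY$. Suppose that $|z|=1$ and
$b(z)d(z)\neq0$. There is a sequence of positive integers $m$ along which
$z^{2m}\to1$, and along it $\lambda_m(z)\to0$ by \eqref{eq:lambda}.
\end{proof}

\subsection{Signs}

\begin{lemma}\label{lem:sign}
The set $\cY$ satisfies hypothesis~\textup{(b)} of Theorem~\ref{thm:length}.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:beads} and Proposition~\ref{prop:y0}, $\cY$ contains
\[
y_1=y_0^{10}\Bigl(\frac{\lambda^9c^5b}{d^{10}}\Bigr)^2
\qquad\text{and}\qquad
y_2=y_0^{10}\Bigl(\frac{b\lambda^2}{d^2}\Bigr)^9.
\]
These satisfy $c^{10}/y_1-b^7d^2/y_2=0$. Multiply by $(1+\tau)^2$ and use
$(1+\tau)d=-(\tau^2+\tau^{-1})$ to get
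\[
\frac{(1+\tau)^2(\tau+1+\tau^{-1})^{10}}{y_1}
+\frac{(\tau^2+\tau^{-1})^2(\tau+\tau^{-1})^7}{y_2}=0.
\]
Both numerators are sums of powers of $\tau$, and each $\tau^k/y_i$ is the
reciprocal of an element of~$\cY$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:values}]
The set $\cY$ is closed under multiplication, and it contains $\tau^{\pm1}$
because a plain cord is a bead of value $1$. The remaining statements follow
from Lemmas~\ref{lem:circle} and~\ref{lem:sign}.
\end{proof}

\appendix
\section{Expansions at a cube root of unity}\label{app:expansions}

Here we do the calculation for Lemma~\ref{lem:seed}. Put $t=\omega\exp(h)$,
so that $d=\delta h-h^2/2+O(h^3)$. The remaining equations hold modulo $h^2$.

By \eqref{eq:powers}, the coordinates of $\sigma^6$ satisfy
\[
\alpha=1+6h,\qquad \gamma=12h,\qquad
\beta+\gamma=\frac{-18+54h}{\delta-h/2}=6\delta+(3-18\delta)h,
\]
so $\beta=6\delta-(9+18\delta)h$. Multiplying $\beta\id+\alpha e+\gamma P$ by
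$\alpha\id+\beta e+\gamma P$ using \eqref{eq:mult} and rotating, we find the
coordinates of $U$:
\begin{align*}
\alpha_U&=\alpha^2+\beta^2+d\alpha\beta=-107+(642-108\delta)h,\\
\beta_U&=\alpha\beta=6\delta+(18\delta-9)h,\\
\gamma_U&=(\alpha+\beta)\gamma=(72\delta+12)h.
\end{align*}
Replacing $t$ by $t^{-1}$ changes the signs of both $\delta$ and $h$. So the
mirror image $\bar U$ has
\[
\alpha_{\bar U}=-107-(642+108\delta)h,\qquad
\beta_{\bar U}=-6\delta+(18\delta+9)h,\qquad
\gamma_{\bar U}=(72\delta-12)h.
\]
For $W=U\bar U$ we get $\alpha_W(\omega)=107^2$ and
\begin{align*}
\beta_W&=\alpha_U\beta_{\bar U}+\beta_U\alpha_{\bar U}
  +d\beta_U\beta_{\bar U}=(-11556+108)\,\delta h=-11448\,d,\\
\gamma_W&=\alpha_U\gamma_{\bar U}+\gamma_U\alpha_{\bar U}
  =-107\cdot144\,\delta h=-15408\,d.
\end{align*}
Thus $W$ is nearly trivial, and $\beta_W+b\gamma_W=3960\,d$.

\end{document}
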